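\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathbf P}
\newcommand{\jj}{\mathbf j}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\Dl}{\Delta}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
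\newcommand{\cj}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf $\bullet$ #1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Almost sure scattering for the energy-critical NLS]
{Almost sure scattering below the local smoothing threshold
for the cubic nonlinear Schr\"odinger equation on $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing energy-critical cubic nonlinear Schr\"odinger
equation on $\R^4$, with the Wiener randomization of an arbitrarily large
function $\phi\in H^s(\R^4)$ as initial data. If $\phi$ is radial, or has
ten angular derivatives, we prove almost sure global existence and
scattering for $s>\frac3{10}$. The previous threshold $s>\frac12$, due to
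Dodson, L\"uhrmann and Mendelson, is the limit of the local smoothing
estimate. We go below it by combining a Morawetz estimate, whose weight is
an optimal transport potential, with a normal form that exploits the
spreading of the random wave over many directions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear Schr\"odinger equation}

This paper concerns the long time behavior of the defocusing cubic
nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\dt u+\Dl u=\N(u):=|u|^2u,\qquad (t,x)\in\R\times\R^4 .
\end{equation}
The scaling of \eqref{NLS} preserves the energy
$\E(u)=\frac12\|\nb u\|_{L^2}^2+\frac14\|u\|_{L^4}^4$.
Ryckman and Visan \cite{RV} proved that finite energy solutions are global
and scatter. We work in the supercritical spaces $H^s$, $s<1$, with random
data.

Fix $\psi\in C_c^\infty([-1,1]^4)$ with $\sum_{n\in\Z^4}\psi(\cdot-n)=1$.
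Let $\{g_n\}$ be independent, mean-zero, complex random variables with
$\mathbb E e^{\kappa\cdot g_n}\le e^{c|\kappa|^2}$ for all
$\kappa\in\R^2$. The Wiener randomization of $\phi$ is
\begin{equation}\label{rand}
\phi^\omega=\sum_{n\in\Z^4}g_n(\omega)\psi(D-n)\phi .
\end{equation}

B\'enyi, Oh and Pocovnicu \cite{BOP1,BOP2} constructed local solutions of
the cubic NLS on $\R^d$ with such data, and global solutions conditionally
on a priori bounds. In \cite{BOP3} they lowered the local threshold on
$\R^3$ by subtracting explicit Duhamel iterates. They also pointed out that
placing the remainder in $H^1$ makes it possible to study its energy, and
left the global problem aside. The expansion method was carried further in
\cite{CFU}, and global results for radial $\phi$ on $\R^3$ were obtained in
\cite{SSW1,Camps}.

In the energy-critical dimension, the first almost sure scattering theorem
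for large data is due to Killip, Murphy and Visan \cite{KMV}, for radial
$\phi$ and $s>\frac56$. The best result for the randomization \eqref{rand}
is the following. We write $S(t)=e^{it\Dl}$.

\begin{oldtheorem}[Dodson--L\"uhrmann--Mendelson \cite{DLM}]\label{THM:A}
Let $\frac12<s<1$ and let $\phi\in H^s(\R^4)$ be radial. Then, almost
surely, \eqref{NLS} has a global solution
$u\in S(t)\phi^\omega+C(\R;\dot H^1)$ with $u(0)=\phi^\omega$, and $u$
scatters.
\end{oldtheorem}

Local solutions exist for $s>\frac13$ \cite{DLM} and even for $s>\frac17$
\cite{Spitz}. With different randomizations, scattering for non-radial
$\phi$ was proved by Spitz \cite{Spitz}, who also randomizes in the spatial
and angular variables and needs $s>\frac57$, and by Shen, Soffer and Wu
\cite{SSW2}, who shrink the cubes in \eqref{rand} at high frequencies.

The value $\frac12$ has a simple origin. Put $z=S(t)\phi^\omega$ and
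$v=u-z$. The main term in the increment of $\E(v)$ is at most
\begin{equation}\label{incr}
\iint|\nb z||\nb v||v|^2\,dxdt\le
\|\jb x^{\frac12}\nb z\|_{L^2_tL^\infty_x}\|\nb v\|_{L^\infty_tL^2_x}
\|\jb x^{-\frac12}v^2\|_{L^2_{t,x}} .
\end{equation}
The Morawetz estimate of Lin and Strauss \cite{LS} controls the last
factor. Local smoothing gains half a derivative in the first factor, and no
more.

\subsection{Almost sure scattering below $s=\frac12$}

Let $\Lambda=(1-\Dl_{\Sp})^{1/2}$ act in the angular variable. The space
$X^1\subset C_tH^1_x$ is recalled in Section~\ref{SEC:2}.

\begin{theorem}\label{THM:1}
Let $\frac3{10}<s<1$ and suppose that $\Lambda^{10}\phi\in H^s(\R^4)$. For
instance, $\phi$ may be any radial function in $H^s(\R^4)$. Then there is a
set $\Sigma$ of probability one such that, for $\omega\in\Sigma$, the
equation \eqref{NLS} has a global solution
\[
u\in S(t)\phi^\omega+X^1(\R),\qquad u(0)=\phi^\omega .
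\]
It is unique in $S(t)\phi^\omega+X^1(I)$ on each interval $I\ni0$, and there
are $v_\pm\in H^1(\R^4)$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-S(t)(\phi^\omega+v_\pm)\|_{H^1}=0 .
\]
Moreover, if $u^\nu$ is the smooth solution with data
$\PP_{\le\nu}\phi^\omega$, then $u^\nu-S(t)\PP_{\le\nu}\phi^\omega$
converges to $u-S(t)\phi^\omega$ in $X^1(\R)$ as $\nu\to\infty$.
\end{theorem}

No smallness or spatial decay is assumed, and $u$ is not radial even when
$\phi$ is. The range includes all the exponents $s>\frac13$ of the local
theory in \cite{DLM}. The core of the proof is the following energy bound.

\begin{proposition}\label{PROP:E}
Let $\phi$ be as in Theorem \ref{THM:1}. Almost surely, for all
sufficiently large dyadic $K$ and all dyadic $\nu>K$,
\[
\sup_{t\in\R}\E\big(u^\nu(t)-S(t)(\PP_{\le\nu}-\PP_{\le K})\phi^\omega\big)
\le K^{\frac75}.
\]
\end{proposition}

Cutting the data at a large frequency goes back to Bourgain \cite{Bo}. It
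was used for random data in \cite{CO,SSW1}. The coupling of energy and
Morawetz bounds follows \cite{KMV,DLM}, and we use a corrected energy in
the spirit of \cite{OP,KMV}.

\subsection{Optimal transport and velocity averaging}

Two ingredients replace \eqref{incr}.

The first is a space-time bound on $|v|^{9/2}$ by the square root of the
energy (Proposition~\ref{PROP:M}). It is modeled on Serre's estimates for
gas dynamics \cite{Serre}, whose proof tests the conservation laws against
the Brenier potential of a density. Serre's theory requires a positive
stress tensor, which NLS does not have. However, the quantum pressure has
the right sign when it is tested against this particular potential. This
follows by differentiating the Monge--Amp\`ere equation twice, as in
\cite{Caf,Kol}. We also have to deal with the fact that $v$ does not
conserve mass. The outcome is that $|u|^2$ gains almost $\frac15$ of a
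derivative in a weighted $L^2_{t,x}$ space. This disposes of the
interaction of $z_N=\PP_Nz$ with the frequencies $\ges N$ of $|u|^2$, and it
explains the number $\frac3{10}=\frac12-\frac15$.

The second ingredient treats the frequencies $M\ll N$ of $|u|^2$, for which
this gain is too small. Near any point, $z_N$ is a superposition of waves
moving in many directions, and a given Fourier mode of $|u|^2$ is resonant
with only a small fraction of them (Proposition~\ref{PROP:A}). This is the
mechanism of the velocity averaging lemmas \cite{GLPS}. We remove the
non-resonant part by a normal form. As in \cite{BOP3}, the correction is a
Duhamel iterate. Here it depends on the solution and has only a short memory
in time, and this is what keeps it bounded.

\begin{remark}
We do not treat general $\phi\in H^s$ without angular regularity, nor the
range $s\le\frac3{10}$. We have no reason to think that $\frac3{10}$, or the
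number of angular derivatives, is optimal.
\end{remark}

Section~\ref{SEC:2} contains the function spaces and all the probabilistic
estimates. The Morawetz estimates are in Section~\ref{SEC:3}, and the normal
form is in Section~\ref{SEC:4}. We prove Proposition~\ref{PROP:E} in
Section~\ref{SEC:5} and Theorem~\ref{THM:1} in Section~\ref{SEC:6}.
Appendix~\ref{APP} contains two lemmas on optimal transport.

\medskip\noindent{\bf Notations:}
The letters $K,L,M,N,\nu$ denote dyadic numbers $\ge1$. Fix an even
$\beta\in C_c^\infty([-\frac85,\frac85])$ that equals $1$ on
$[-\frac54,\frac54]$. Then $\PP_{\le N}=\beta(|D|/N)$,
$\PP_1=\PP_{\le1}$, $\PP_N=\PP_{\le N}-\PP_{\le N/2}$ and $f_N=\PP_Nf$. The
symbol $\partial$ stands for any first order spatial derivative, and
$L^qL^r=L^q_tL^r_x$.

We fix $\dl>0$ with $s>\frac3{10}+2\dl$, and then $0<\eps\ll\dl$. The
notation $N^{a+}$ means $N^{a+C\eps}$. We set
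\[
\|q\|_\W=\|\jb x^{-\frac12-\eps}q\|_{L^2_{t,x}} .
\]
Convolutions with rapidly decaying kernels of width $\les1$ respect
polynomial weights, and so do Bernstein's inequalities. We use this without
comment.

\section{Function spaces and probabilistic estimates}\label{SEC:2}

\subsection{Function spaces}

We use the spaces of \cite[Section 2]{BOP3}, with norms
\[
\|v\|_{X^1}^2=\sum_NN^2\|v_N\|_{U^2_\Dl}^2,\qquad
\|h\|_{Y^0}^2=\sum_N\|h_N\|_{V^2_\Dl}^2,
\]
and their restrictions to intervals. The norm $\|F\|_{N^1(I)}$ is the
$X^1(I)$-norm of the Duhamel integral of $F$. We recall the following facts
from \cite{HHK,BOP2}. The norm $\|F\|_{N^1}$ is controlled by the pairings of
$F$ and $\nb F$ with the unit ball of $Y^0$. We have
$Y^0\subset L^\infty L^2\cap L^4L^{8/3}$ and
$\|\jb\nb v\|_{Y^0}\les\|v\|_{X^1}$. Finally, for $M\le N$,
\begin{equation}\label{bil}
\|h_Nv_M\|_{L^2_{t,x}}\les N^{-\frac12+}M^{\frac12}\|h\|_{Y^0}\|v\|_{X^1}.
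\end{equation}
If $\widehat f$ is supported in $\{|\xi|\sim N\}$, the local smoothing
estimate \cite{CS} reads
\begin{equation}\label{ls}
\sup_{R\ge1}R^{-\frac12}\|S(t)f\|_{L^2(\R\times B_R)}
\les N^{-\frac12}\|f\|_{L^2}.
\end{equation}
Transferring \eqref{ls} to $U^2_\Dl$ and interpolating with the
$L^4L^{8/3}$ Strichartz estimate \cite[Propositions 2.19, 2.20]{HHK}, we get
\begin{equation}\label{ls2}
\|a\,h_N\|_{L^2_{t,x}}\les N^{-\frac12+}
\big(\|\jb x^{\frac54}a\|_{L^\infty_{t,x}}+\|a\|_{L^4L^8}\big)\|h\|_{Y^0}.
\end{equation}

\subsection{Weighted bounds}

Until Subsection \ref{SUB:good}, $\widehat f$ is supported in
$\{N/2\le|\xi|\le2N\}$ and $\|\Lambda^{10}f\|_{L^2}\le1$. We write
\[
\zeta=S(t)f^\omega=\sum_ng_n\zeta_n,\qquad \zeta_n=S(t)\psi(D-n)f .
\]
The next lemma is essentially contained in \cite{DLM} when $f$ is radial.

\begin{lemma}\label{LEM:w}
The random variable
$\|\zeta\|_{L^\infty L^2}+\|\jb x^{\frac54}\zeta\|_{L^\infty_{t,x}}
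+N^{\frac12}\|\jb x^{\frac78}\zeta\|_{L^2L^\infty}$
has expectation $\les N^{0+}$.
\end{lemma}

\begin{proof}
The first term is bounded by orthogonality. Let
$\mathfrak S^2=\sum_n|\zeta_n|^2$. By Bessel's inequality,
$\mathfrak S^2\les|S(t)f|^2*\jb x^{-100}$. Sobolev's inequality on spheres
then gives
\[
\mathfrak S(t,x)^2\les\jb x^{-3}\int|S(t)\Lambda^2f(y)|^2
\big\langle|x|-|y|\big\rangle^{-2}dy .
\]
Hence $\|\jb x^{3/2}\mathfrak S\|_{L^\infty_{t,x}}\les1$ and, by
\eqref{ls}, $\|\jb x^{15/16}\mathfrak S\|_{L^2L^\infty}\les N^{-1/2}$. For
large $p$ it follows that $\|\jb x^{5/4}\mathfrak S\|_{L^p_{t,x}}\les1$ and
$\|\jb x^{7/8}\mathfrak S\|_{L^2L^p}\les N^{-1/2}$. The Khintchine and
Minkowski inequalities transfer these bounds to $\zeta$, in expectation.
Bernstein's inequality replaces $p$ by $\infty$ at the cost of $N^{6/p}$.
\end{proof}

\subsection{An averaging estimate}

Let $\Phi=\tau+|\xi|^2$, so that $i\dt+\Dl$ has symbol $-\Phi$. Let $T^0_L$
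and $T^1_L$ be the space-time multipliers with symbols
\[
\beta(\Phi/L)\qquad\text{and}\qquad
\big(\beta(\Phi/L)-\beta(2\Phi/L)\big)L/\Phi .
\]
We write $T_L$ for either of them. For some Schwartz function $\kappa$,
\begin{equation}\label{TL}
T_LF(t)=\int L\kappa(Lt')S(t')F(t-t')\,dt' .
\end{equation}

Choose a Schwartz function $\eta\ge0$ on $\R$, with Fourier support in
$[-1,1]$, such that $\sum_{b\in\Z}\eta(\cdot-b)^3=1$. For a \emph{cell}
$Z=(a,b)\in\Z^4\times\Z$, put
\[
\eta_a(x)=\prod_{k=1}^4\eta(x_k-a_k),\qquad
\eta_Z(t,x)=\eta_a(x)\eta(Nt-b),\qquad
\chi=\sum_{|a|\le N}\eta_a^3 .
\]

\begin{proposition}\label{PROP:A}
For $N\gg1$ there is a random variable $\mathbf C$, with
$\mathbb E\,\mathbf C\les N^{0+}$, such that the following holds. Let
$M\le N$, and let $q$ have spatial frequencies in the support of $\PP_M$.
Then
\[
\|T_L(\chi q\zeta)\|_{L^1L^2}\le
\mathbf CN^{-\frac12}\Big(\frac L{NM}\Big)^{\frac\gamma2}\|q\|_\W
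\]
in each of the following cases.

\textup{(i)} $\gamma=\frac12$ and $L\ge\max(N,M^2)$.

\textup{(ii)} $\gamma=1$, $M^2\le\min(N,L)$, and the temporal frequencies of
$q$ are at most $2L$.
\end{proposition}

\begin{proof}
\step{Step 1: pointwise bounds.}
For integers $j\sim N$, define the $H^{10}(\Sp)$-valued functions
\[
H_j(t,y)=\int_0^\infty e^{i(yr-tr^2)}\beta\big(\tfrac{r-j}3\big)
\widehat f(r\,\cdot)\,r^3dr,\qquad y\in\R,
\]
and set
\[
m_j(t,r)=N^{-3}\int\|H_j(t,y)\|^2\big\langle|y|-r\big\rangle^{-4}dy,\qquad
m=\sum_jm_j .
\]
Given $n$, let $j$ be the integer nearest to $|n|$, let $e=n/|n|$, and let
$x^\perp$ be the component of $x$ orthogonal to $e$. We claim that
\begin{equation}\label{pt}
|\zeta_n(t,x)|^2\les N^{-3}\jb{x^\perp}^{-4}\jb{x/N}^C\,m_j(t,|x|).
\end{equation}
In polar coordinates,
\[
\zeta_n=c\int e^{i(rx\cdot e-tr^2)}\beta\big(\tfrac{r-j}3\big)
B(r)[\widehat f(r\,\cdot)]r^3dr,\quad
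B(r)[F]=\int_{\Sp}e^{irx\cdot(\sigma-e)}\psi(r\sigma-n)F(\sigma)d\sigma .
\]
Parametrize $r\sigma=\xi'+\sqrt{r^2-|\xi'|^2}\,e$, with $\xi'\perp e$ and
$|\xi'|\les1$. The Jacobian is $\sim N^{-3}$. The phase equals
$x^\perp\cdot\xi'$ plus a term all of whose derivatives in $(r,\xi')$ are
$O(|x|/N)$. Integrate by parts four times in $\xi'$ and use
$H^{10}(\Sp)\subset C^8$. Then $B$ and its first four $r$-derivatives are
functionals on $H^{10}(\Sp)$ of norm
$\les N^{-3}\jb{x^\perp}^{-4}\jb{x/N}^C$. They vanish unless $|r-j|\le3$.
Fourier inversion in $r$ gives
\[
|\zeta_n|\les N^{-3}\jb{x^\perp}^{-4}\jb{x/N}^C
\int\|H_j(t,y)\|\jb{y-x\cdot e}^{-4}dy .
\]
Since $\big||x|-|x\cdot e|\big|\le|x^\perp|$, the Cauchy--Schwarz inequality
proves \eqref{pt}.

By Plancherel's theorem in $t$, we have
$\sum_j\|H_j(\cdot,y)\|_{L^2_t}^2\les N^2$ for each $y$. For dyadic
$d\le N$, partition $\R$ into the intervals $J=\frac dN[k,k+1)$, $k\in\Z$,
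and put $w_J(t)=\jb{\frac Nd\operatorname{dist}(t,J)}^{-2}$. The function
$H_j(\cdot,y)$ is obtained from $H_j(\cdot,y_0)$ by a bounded temporal
Fourier multiplier whose symbol has derivative $O(\jb{y-y_0}/N)$. This
multiplier has norm $\les\jb{(y-y_0)/d}$ on $L^2(w_Jdt)$. Taking
$y_0=\pm r_0$ and using $\sum_Jw_J\les1$, we obtain
\begin{equation}\label{msum}
\sum_J\sup_{|r-r_0|\le d}\int w_J(t)m(t,r)\,dt\les N^{-1}
\qquad\text{for every }r_0\ge0 .
\end{equation}

\step{Step 2: the random constant.}
Let $|a|\le N$, and put $m_{j,Z}=N\int\eta(Nt-b)^2m_j(t,|a|)dt$ and
$m_Z=\sum_jm_{j,Z}$. The space-time Fourier support of $\eta_Z\zeta_n$ has
measure $O(N)$. So \eqref{pt} and Bernstein's inequality give, for $p\ge2$,
\[
\|\eta_Z\zeta_n\|_{L^p_{t,x}}^2\les
\alpha_{n,Z}:=N^{-3}\jb{a^\perp}^{-4}m_{j,Z}.
\]
For a dyadic cube $Q$ of side between $1$ and $4N$, put
$\zeta_Q=\sum_{n\in Q}g_n\zeta_n$. Let $X_Z$ be the least number such that
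\[
\|\eta_Z\zeta_Q\|_{L^\infty_{t,x}}^2\le X_Z\sum_{n\in Q}\alpha_{n,Z}
\qquad\text{for all }Q .
\]
Only $O(N^4)$ cubes matter. The Bernstein and Khintchine inequalities
therefore give $\|X_Z\|_{L^p(\Omega)}\les_pN^{C/p}$. Put $\m_Z=X_Zm_Z$ and
\[
\mathbf C_0^2=\sum_{d\le N}\sum_J\sup_{|a|\le N}
\min\Big(1,\frac d{\jb a}\Big)\sum_{b\in NJ}\m_{a,b}.
\]
To estimate its expectation, bound the supremum by the $\ell^p_a$-norm with
$p$ large. This replaces $\m$ by $m$ at the cost of $N^{0+}$. Then apply
\eqref{msum} with $r_0=kd$, and sum over $0\le k\le N/d$ with weight
$\jb k^{-1}$. We get $\mathbb E\,\mathbf C_0^2\les N^{0+}$.

\step{Step 3: one cell.}
Let $L\ge\max(N,M^2)$. Let $G_Z$ be the Fourier projection of
$(\eta_Zq)(\eta_Z\zeta)$ to $\{|\Phi|\le CL\}$, with $C$ large. We claim
that
\begin{equation}\label{cell}
\|G_Z\|_{L^2_{t,x}}^2\les\Big(\frac L{NM}\Big)^\gamma\jb a^{-2}\m_Z
\|\eta_Zq\|_{L^2_{t,x}}^2,
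\end{equation}
where $\gamma=\frac12$ in general, and $\gamma=1$ if the temporal
frequencies of $q$ are $O(L)$.

If $L\ges NM$, this follows from
$\sum_n\alpha_{n,Z}\les\jb a^{-3}m_Z$. Otherwise $M\gg1$, and we decompose
$\zeta=\sum\zeta_Q$ with cubes of side $L/M\ge M$ and centers $\xi_Q$. The
products $(\eta_Zq)(\eta_Z\zeta_Q)$ have boundedly overlapping spatial
Fourier supports. A frequency $(\tau',k)$ of $\eta_Zq$ contributes to the
$Q$-th product only at $\Phi=\tau'+2\xi_Q\cdot k+O(L)$. By Plancherel's
theorem,
\[
\|G_Z\|_{L^2}^2\les\|\eta_Zq\|_{L^2}^2\sup_{(\tau',k)}
\sum_{Q:\,|\tau'+2\xi_Q\cdot k|\les L}\|\eta_Z\zeta_Q\|_{L^\infty}^2 .
\]
Since $|k|\sim M$, these cubes lie in a slab of thickness $O(L/M)$. The slab
meets each unit shell $\{\big||\xi|-j\big|\les1\}$ in a band of angular
width $\vartheta\les(L/NM)^{1/2}$. If $|\tau'|\les L$, the slab is centered
at the origin, and $\vartheta\les L/NM$. On $\Sp$, a band of width
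$\vartheta$ meets a cap of radius $r$ in measure $O(\vartheta r^2)$. The
weight $\jb{a^\perp}^{-4}$ is concentrated on two caps of radius
$\jb a^{-1}$, and it is slowly varying at unit scale in $n$. Hence the sum
of $\alpha_{n,Z}$ over the slab is $\les\vartheta\jb a^{-2}m_Z$, which
proves \eqref{cell}.

\step{Step 4: summation.}
Let $d=\max(1,N/L)$, and define $G_Z$ as in Step 3 with $\max(L,N)$ in place
of $L$. Multiplication by $\eta_Z$ changes $\Phi$ by $O(N)$. Hence
\[
T_L(\chi q\zeta)=T_LG,\qquad G=\sum_{|a|\le N}\sum_b\eta_ZG_Z .
\]
Let $\varpi=\min(\jb x,d)^{1/2}$. Then
\begin{equation}\label{sum1}
\|T_LG\|_{L^1L^2}\les N^{-\frac12+}\sum_J\|\varpi G\|_{L^2(J\times\R^4)}
\les N^{-\frac12+}\sum_J\Big(\sum_a\sum_{b\in NJ}
\varpi(a)^2\|G_Z\|_{L^2}^2\Big)^{\frac12}.
\end{equation}
For $d=1$, the first inequality is H\"older's inequality in $t$. For $d>1$
we are in case (ii), so that $G$ has spatial frequency $\sim N$. It then
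follows from \eqref{TL} and the dual of the estimate
\[
\|\varpi^{-1}S(t)h\|_{L^2(J\times\R^4)}\les N^{-\frac12+}\|h\|_{L^2},
\]
which holds for $h$ of frequency $\sim N$. This last estimate is \eqref{ls}
on $\{|x|\le d\}$ and conservation of mass on the complement.

For $b\in NJ$ we have
\[
\|\eta_Zq\|_{L^2}^2\les d^{-1}\iint w_J\eta_a^2|q|^2dxdt .
\]
This is trivial if $d=1$. If $d>1$, it is Bernstein's inequality in $t$, as
$q$ has temporal frequency $O(N/d)$. Insert this and \eqref{cell} in
\eqref{sum1}. In all cases the constant is $(L/NM)^\gamma$, since
$(Md)^{-1}=L/NM$ when $d>1$. Also,
$\varpi(a)^2\jb a^{-2}=\min(1,d/\jb a)\jb a^{-1}$. The Cauchy--Schwarz
inequality in $J$ now gives the result with
$\mathbf C\sim N^{0+}\mathbf C_0$.
\end{proof}

\subsection{The set of full probability}\label{SUB:good}

Let $z_N=S(t)\PP_N\phi^\omega$. We apply Lemma~\ref{LEM:w} and
Proposition~\ref{PROP:A} to multiples of $\PP_N\phi$ and
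$N^{-1}\partial\PP_N\phi$, and sum the expectations over $N$. This gives a
set $\Sigma$ of full probability on which $\phi^\omega\in H^s$ and, for all
$N\ge2$ and $\zeta\in\{z_N,N^{-1}\partial z_N\}$,
\begin{equation}\label{z}
\|\zeta\|_{L^\infty L^2}+\|\jb x^{\frac54}\zeta\|_{L^\infty_{t,x}}
+N^{\frac12}\|\jb x^{\frac78}\zeta\|_{L^2L^\infty}\les N^{-\frac3{10}-\dl}.
\end{equation}
Moreover, for $N\gg1$, Proposition~\ref{PROP:A} holds for these $\zeta$ with
$\mathbf C\les N^{-\frac3{10}-\dl}$. From now on $\omega\in\Sigma$ is fixed.
Implicit constants may depend on $\omega$, but not on $K$, $\nu$ or $T$.

\section{Morawetz estimates}\label{SEC:3}

Fix a large $K$ and $\nu>K$, and put
\[
E=K^{\frac75},\qquad u=u^\nu,\qquad z=\sum_{K<N\le\nu}z_N,\qquad v=u-z .
\]
By \cite{RV}, $u$ is global and belongs to $C(\R;H^k)$ for all $k$, which
justifies the identities below. We have
\[
(i\dt+\Dl)v=\N(u)=\N(v)+G,\qquad |G|\les|z||v|^2+|z|^3 .
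\]
In Sections \ref{SEC:3} and \ref{SEC:4} we assume that
\begin{equation}\label{boot}
\sup_{0\le t\le T}\E(v(t))\le E .
\end{equation}
Space-time norms involving $u$ or $v$ are taken over $[0,T]$. Conservation
of the mass of $u$ gives $\|v\|_{L^\infty L^2}\les1$.

Let $\rho=|v|^2$ and $\jj=\jj(v)=2\Im(\cj v\nb v)$. Then
\begin{equation}\label{cons}
\begin{aligned}
&\dt\rho+\dv\jj=\s:=2\Im(\cj vG),\\
&\dt\jj+\dv\big(4\Re\nb\cj v\otimes\nb v-\nb^2\rho+p\,\mathrm{Id}\big)
=4\Re(\cj G\nb v),\qquad p:=|v|^4+2\Re(\cj vG).
\end{aligned}
\end{equation}

\begin{lemma}\label{LEM:LS}
We have
\[
\iint\frac{|v|^4}{\jb x}\,dxdt
+\sup_{R\ge1}\frac1R\iint_{|x|\le R}|\nb v|^2dxdt\les E^{\frac12},\qquad
\|G\|_{L^1L^2}\les K^{-\frac9{20}},\qquad \|G\|_{L^2_{t,x}}\les1 .
\]
In particular, $\|v^2\|_\W+\|\nb v\|_\W\les E^{1/4}$.
\end{lemma}

\begin{proof}
Test the second law in \eqref{cons} with $\nb a$, where
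$a=(R^2+|x|^2)^{1/2}$. This weight is convex, with $D^2a\ges R^{-1}$ on
$B_R$, $\Dl a\sim a^{-1}$ and $\Dl^2a\le0$. By Hardy's inequality, the first
left-hand side is $\les E^{1/2}(1+\|G\|_{L^1L^2})$. By \eqref{z},
\[
\|G\|_{L^1L^2}\les K^{-\frac45}\big(1+\|\jb x^{-\frac12}v^2\|_{L^2_{t,x}}\big),
\qquad\|G\|_{L^2_{t,x}}\les K^{-\frac45}E^{\frac12}.
\]
Since $K^{-4/5}E^{1/2}\le1$ and $K^{-4/5}E^{1/4}=K^{-9/20}$, the lemma
follows.
\end{proof}

\begin{proposition}\label{PROP:M}
For every $N$,
\[
\iint|\PP_{\le N}v|^{\frac92}\,dxdt\les E^{\frac12}\log^C(NK).
\]
\end{proposition}

\begin{proof}
Let $M_*=C\max(N,K)$ be dyadic, with $C$ large. In this proof $M$ ranges
over the dyadic numbers in $[K,M_*]$, and $\ell$ is their number.

\step{Step 1: an exactly conserved density.}
Let $\kappa_M=cM^4e^{-\jb{Mx}}$ have integral one, and put
$\kappa_*=\kappa_{M_*}$ and $\Psi_M=\kappa_**\kappa_M$. We have
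$|\nb^k\kappa_M|\les_kM^k\kappa_M$. Integrating in the radial variable, we
find that
\[
\kappa_{2M}-\kappa_M=\dv k_M,\qquad|k_M|\les M^{-1}\kappa_M .
\]
Let $\varrho_M,J_M,\mathbf K_M$ be the convolutions of $\Psi_M$ with $\rho$,
$\jj$ and $4\Re\nb\cj v\otimes\nb v$. If $n_M\le\ell$ is the number of
scales larger than $M$, then
\[
\sum_M\Psi_M*\s=\ell\,\Psi_K*\s-\dv J',\qquad
J'=\sum_MJ_M',\qquad J_M'=-n_M\,\kappa_**k_M*\s .
\]

We cancel the source $\ell\Psi_K*\s$ with auxiliary free waves. Let
$\Gamma=\kappa_K^{1/2}$, so that $\|\Gamma\|_{L^2}=1$ and
$\|\nb\Gamma\|_{L^2}\les K$. For $(t',y)\in[0,T]\times\R^4$, consider the
wave $S(t-t')\Gamma(\cdot-y)$. Form its mass density, its current and its
tensor $4\Re\nb\cj{(\cdot)}\otimes\nb(\cdot)$. Integrate these against
\[
\ell\big(\s^-(t',y)\ind_{t'<t}+\s^+(t',y)\ind_{t'>t}\big)\,dt'dy,
\]
and convolve with $\kappa_*$. Call the results $\varrho_0,J_0,\mathbf K_0$.
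Each wave is real, and hence has no current, at the time when it appears or
disappears. Therefore
\[
\dt\varrho_0+\dv J_0=-\ell\Psi_K*\s,\qquad
\dt J_0+\dv(\mathbf K_0-\nb^2\varrho_0)=0 .
\]
Since $\|\s\|_{L^1_{t,x}}\les K^{-9/20}$, we have
$\|\varrho_0\|_{L^1_x}\les\ell$ and
$\|J_0\|_{L^1_x}\les\ell K^{11/20}\le\ell E^{1/2}$.

Let $\varrho,J,\mathbf K$ be the sums of these quantities over all indices
$\iota\in\{0\}\cup\{M\}$, and put $\Psi=\sum\Psi_M$. By \eqref{cons},
\begin{gather*}
\dt\varrho+\dv(J+J')=0,\qquad \dt J+\dv\mathbf T=\mathbf G,\\
\mathbf T=\mathbf K-\nb^2\varrho+(\Psi*p)\mathrm{Id},\qquad
\mathbf G=4\Psi*\Re(\cj G\nb v).
\end{gather*}
We may assume $v\not\equiv0$, so that $\varrho>0$. All these quantities are
convolutions with $\kappa_*$, so they satisfy the hypotheses of
Lemma~\ref{LEM:dyn}. Let $\theta=\theta_t$ be the convex potential of
$\varrho(t)$ from Lemma~\ref{LEM:stat}. Then
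$\Dl\theta\ge4(\det D^2\theta)^{1/4}\ges(\varrho/\ell)^{1/4}$.

\step{Step 2: positivity.}
The Cauchy--Schwarz inequality gives, in the sense of quadratic forms,
\[
\varrho_\iota\mathbf K_\iota\ge
J_\iota\otimes J_\iota+\nb\varrho_\iota\otimes\nb\varrho_\iota .
\]
The map $(J,\varrho)\mapsto J\otimes J/\varrho$ is subadditive. With
$\wt J=J+\frac12J'$, it follows that
\[
\mathbf T-\frac{\wt J\otimes\wt J+J'\otimes J'}\varrho\ge
-\varrho\nb^2\log\varrho
+\Big(\Psi*p-C\sum_M\frac{|J_M||J_M'|+|J_M'|^2}{\varrho_M}\Big)\mathrm{Id}.
\]
By \eqref{boch}, the first term on the right has a nonnegative integral
against $D^2\theta$.

Next, we have
\[
|J_M|^2\les\varrho_M\,\Psi_M*|\nb v|^2,\qquad
|J_M'|^2\les\ell^2M^{-2}\varrho_M\,\Psi_M*|G|^2 .
\]
The functions $\Psi_M*|\nb v|^2$ and $\Psi_M*|G|^2$ are slowly varying at
scale $M^{-1}$. By \eqref{sig}, $\Dl\theta$ has average $O(M)$ on each ball
of that radius. Thus
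\[
\int\Dl\theta\,\frac{|J_M||J_M'|+|J_M'|^2}{\varrho_M}\,dx\les
\ell\|\nb v\|_{L^2}\|G\|_{L^2}+\ell^2\|G\|_{L^2}^2 .
\]
Finally, $p\ge\frac12|v|^4-C|z|^4$. By \eqref{z},
$\Psi*|z|^4\les\ell\jb x^{-17/4}\|\jb x^{7/8}z\|_{L^\infty_x}^2$, and
$\int\jb x^{-17/4}\Dl\theta\,dx\les1$ by \eqref{sig}.

We now integrate the inequality of Lemma~\ref{LEM:dyn} in time. By
Lemma~\ref{LEM:LS}, the boundary terms, the term $\mathbf G$ and all the
errors above are $O(\ell^CE^{1/2})$. Hence
\[
\iint(\Psi_{M_*}*|v|^4)(\Psi_{M_*}*|v|^2)^{\frac14}dxdt\les\ell^CE^{\frac12}.
\]
By Jensen's inequality, the integrand dominates $|\Psi_{M_*}*v|^{9/2}$.
Since $\widehat\Psi_{M_*}$ does not vanish for $|\xi|\ll M_*$, we recover
$\PP_{\le N}v$ from $\Psi_{M_*}*v$ by convolution with a kernel that is
bounded in $L^1$.
\end{proof}

\begin{lemma}\label{LEM:bil}
Let $U\in\{u,v\}$, and let $U'$ be $u$, $v$, or $\PP_{\le M'}$ of one of
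them. Then, for every $M$,
\begin{gather}
\|U_MU'\|_\W+M^{-2}\|(\Dl U_M)U'\|_\W+\|\PP_M|u|^2\|_\W+\|\PP_M(U^2)\|_\W
\les M^{-\frac15}E^{\frac14}\log^C(MK),\label{b1}\\
\|\PP_M\jj(u)\|_\W\les ME^{\frac12}.\label{b2}
\end{gather}
Moreover, for $N\ge K$,
\begin{equation}\label{b3}
\|\PP_{\le4N}\N(u)\|_{L^2_{t,x}}\les N^{\frac34+}E^{\frac7{16}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $M_2\le M_1$ with $M_1\ge2$. Splitting according to whether
$|v_{M_2}|^2\le M_1^{8/5}$, we have
\[
|v_{M_1}v_{M_2}|^2\les M_1^{\frac85}|v_{M_1}|^2
+M_1^{-\frac25}\big(|v_{M_1}|^{\frac92}+|v_{M_2}|^{\frac92}\big).
\]
Lemma~\ref{LEM:LS} gives $\|v_{M_1}\|_\W\les M_1^{-1}E^{1/4}$. With
Proposition~\ref{PROP:M}, we get
\[
\|v_{M_1}v_{M_2}\|_\W\les M_1^{-1/5}E^{1/4}\log^C(M_1K).
\]
For $M_1=M_2=1$, this follows directly from Lemma~\ref{LEM:LS}. The products
that contain $z$ are bounded by
\[
\|z_MU'\|_{L^2_{t,x}}\les M^{-\frac45},\qquad
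\|v_M\|_{L^\infty L^2}\sum_{N>K}\|z_N\|_{L^2L^\infty}\les M^{-1}E^{\frac14}.
\]
Summing over dyadic pieces bounds the first term of \eqref{b1}, and the
second is treated in the same way. In the last two terms, one factor has
frequency $\ges M$ unless $M\les1$. This proves \eqref{b1}.

For \eqref{b2}, Bernstein's inequality bounds the contribution of
$\cj u\nb v$ by $M\|u\|_{L^\infty L^4}\|\nb v\|_\W\les ME^{1/2}$. The terms
$\cj u\nb z_N$ with $N\les M$ contribute $O(M^{1/5})$. If $N\gg M$, the
factor $\cj u$ has frequency $\sim N$. These terms contribute
$\sum_NN^{1/5}(N^{-3/10}+E^{1/2}N^{-1})\les E^{1/2}$.

For \eqref{b3}, interpolation between $L^{9/2}_{t,x}$ and $L^\infty L^4$
gives $\|v_M\|_{L^6L^{48/11}}\les E^{7/48}\log^C(MK)$. A slight further
interpolation with $\|v_M\|_{L^\infty L^2}\les E^{1/2}/M$ makes this
summable in $M$. Together with \eqref{z}, we obtain
$\|u\|_{L^6L^r}\les E^{\frac7{48}+}$ for some $r=\frac{48}{11}-O(\eps)$.
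Now apply Bernstein's inequality from $L^{r/3}$ to $L^2$.
\end{proof}

\section{On the normal form}\label{SEC:4}

\begin{proposition}\label{PROP:NF}
Assume \eqref{boot}. For $N>K$ and $U\in\{u,v\}$,
\[
\Big|\iint|u|^2\,\partial z_N\,\partial\cj v\,dxdt\Big|
+\Big|\iint U^2\,\partial\cj{z_N}\,\partial\cj v\,dxdt\Big|
\les N^{-\dl+}E .
\]
\end{proposition}

Write $\partial z_N=N\zeta$ and $h=\partial v$. Then
$\|h\|_{L^\infty L^2}\les E^{1/2}$ and $(i\dt+\Dl)h=\partial\N(u)$. By
\eqref{z},
\begin{equation}\label{dir}
N\iint|q||\zeta||h|\,dxdt\les N^{\frac15-\dl}E^{\frac12}\|q\|_\W .
\end{equation}
We call $q$ \emph{admissible} if $\|q\|_\W\les N^{-\frac15+}E^{\frac12}$.
Such a $q$ gives an acceptable contribution to either integral.

\subsection{The first integral}

On the region $|x|\ges N$, the weight in \eqref{z} improves \eqref{dir} by a
factor $N^{-1/4}$. Since $\||u|^2\|_\W\les E^{1/4}$, we may replace $\zeta$
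by $\chi\zeta$. By \eqref{b1}, the function $(1-\PP_{\le N})|u|^2$ is
admissible. It thus suffices to treat $q_M=\PP_M(\ind_{[0,T]}|u|^2)$ for
each $M\le N$.

\step{Case (1):} $M\le N^{1/2}$. Choose
$L\sim M^{7/5}N^{3/5}E^{1/2}$ with $L\ge M^2$, and let
$q=\beta(D_t/L)q_M$. We check that $q_M-q$ is admissible. We have
\[
\dt\big(\ind_{[0,T]}|u|^2\big)=-\ind_{[0,T]}\dv\jj(u)
+|u(0)|^2\dl_{t=0}-|u(T)|^2\dl_{t=T}.
\]
The temporal multiplier $(1-\beta(\tau/L))/\tau$ has a kernel of size
$O(L^{-1})$ in $L^1$ and $O(L^{-1/2})$ in $L^2$. Hence, by \eqref{b2},
\[
\|q_M-q\|_\W\les L^{-1}M^2E^{\frac12}+L^{-\frac12}E^{\frac12}
\les N^{-\frac3{10}}E^{\frac12}.
\]
In this case we set $\gamma=1$.

\step{Case (2):} $N^{1/2}<M\le N$. Choose $L\sim M^{9/5}N^{1/5}E$ with
$L\ge\max(N,M^2)$. Let $q=q_M$ and $\gamma=\frac12$.

\smallskip
In both cases Proposition~\ref{PROP:A} applies to $q$ at every scale
$L'\ge L$. Moreover,
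\[
(L/NM)^{\frac\gamma2}\sim M^{\frac15}N^{-\frac15}E^{\frac14},\qquad
\|q\|_\W\les N^{0+}M^{-\frac15}E^{\frac14},\qquad
\|q\|_{L^\infty L^2}\les E^{\frac12}.
\]
Put $F=\chi q\zeta$, and decompose
\[
F=T_L^0F+(i\dt+\Dl)w,\qquad w=-\sum_{L'>L}(L')^{-1}T^1_{L'}F .
\]
Proposition~\ref{PROP:A} gives
\begin{equation}\label{w1}
\|T_L^0F\|_{L^1L^2}+L\|w\|_{L^1L^2}\les N^{-1-\dl+}E^{\frac12}.
\end{equation}
By \eqref{TL} and the Cauchy--Schwarz inequality in time,
\begin{equation}\label{w2}
\|w\|_{L^\infty L^2}\les L^{-\frac12}\|F\|_{L^2_{t,x}}
\les L^{-\frac12}N^{-\frac45-\dl}E^{\frac12}.
\end{equation}

We also need a pointwise bound on $w$. The Galilean identity reads
\[
S(t')\big(e^{ik\cdot x}\zeta(t-t')\big)
=e^{i(k\cdot x-|k|^2t')}\zeta(t,x-2kt').
\]
At each time, the spatial Fourier transform of $\chi q$ is supported in
$\{|k|\les M\}$ and has $L^1$-norm $O(M^2E^{1/2})$. Since $M\le L$, the
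translations $2kt'$ that occur in \eqref{TL} are of size $O(1)$, up to
rapidly decaying tails. Therefore
\begin{equation}\label{w3}
\|\jb x^{\frac78}w\|_{L^2L^\infty}\les\Theta N^{-\frac45-\dl},\qquad
\Theta:=L^{-1}M^2E^{\frac12}.
\end{equation}
We claim that
\begin{equation}\label{par}
\Theta\les1,\qquad \Theta N^{\frac15}L^{-\frac18}\les1,\qquad
\min\big(\Theta,L^{-\frac12}\big)\les N^{-\frac25}.
\end{equation}
In Case (1), $\Theta\sim(M/N)^{3/5}$, and the second quantity is
$\les M^{17/40}N^{-19/40}$. If $L\le N^{4/5}$, then $M\les N^{1/7}$, and so
$\Theta\les N^{-18/35}$. In Case (2), $\Theta\les(M/N)^{1/5}$, the second
quantity is $\les(MN)^{-1/40}$, and $L\ge N$. This proves \eqref{par}.

We now estimate $N\int_0^T\jb{F,h}dt$. The term $T^0_LF$ is acceptable by
\eqref{w1}. In the other term we integrate by parts. By \eqref{w2}, the
boundary terms are $\les N^{1/5-\dl}L^{-1/2}E$, which is acceptable since
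$L\ges N^{3/5}$. We are left with $N\int_0^T\jb{w,\partial\N(u)}dt$, where
\[
\partial\N(u)=2|u|^2\partial u+u^2\partial\cj u,\qquad
\partial u=\partial v+\partial z .
\]

\smallskip\noindent$\circ$ \underline{The terms with $\partial v$.}
Let $y=\PP_{\le N}v$. Since $|z|\les1$,
\[
|u|^2\les L+|y|^2\ind_{|y|^2\ge L}+|v-y|^2 .
\]
By Proposition~\ref{PROP:M} and \eqref{b1}, the last two terms have
$\W$-norm $\les N^{0+}(L^{-1/8}+N^{-1/5})E^{1/4}$. Using \eqref{w1},
\eqref{w3} and \eqref{par}, we get
\[
N\iint|w||u|^2|\nb v|\,dxdt\les
N^{-\dl+}\Big(E+\Theta\big(N^{\frac15}L^{-\frac18}+1\big)E^{\frac34}\Big)
\les N^{-\dl+}E .
\]

\smallskip\noindent$\circ$ \underline{The terms with $\partial z$.}
Since $w$ has spatial frequency at most $4N$, these terms may be replaced by
$B=\PP_{\le4N}(2|u|^2\partial z+u^2\partial\cj z)$. We claim that
\[
\|B\|_{L^2L^1}\les N^{\frac15},\qquad
\|B\|_{L^1L^2}\les N^{\frac15}E^{\frac14}.
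\]
Indeed, $\|\jb x^{7/8}\partial z_{N'}\|_{L^2L^\infty}\les(N')^{1/5-\dl}$.
This suffices for $N'\les N$. For $N'\gg N$, only the frequencies $\sim N'$
of $|u|^2$ and $u^2$ contribute. These are $O((N')^{-3/10})$ in
$L^\infty L^1$, because $E^{1/2}\le(N')^{7/10}$. They are
$O((N')^{-1/5+}E^{1/4})$ in $\W$ by \eqref{b1}. The sums over $N'$ converge,
and the claim follows. By \eqref{w2}, \eqref{w3} and \eqref{par},
\[
N\Big|\int_0^T\jb{w,B}\,dt\Big|\les
N^{\frac25-\dl}\min\big(\Theta,L^{-\frac12}E^{\frac34}\big)\les N^{-\dl}E .
\]
Summing over $M\le N$ completes the estimate of the first integral.

\subsection{The second integral}

This term is non-resonant. Let $y=\PP_{\le N/16}U$. By \eqref{b1}, $U^2-y^2$
is admissible. In $\iint y^2\cj\zeta\,\cj h$ we may replace $h$ by
$\wt h=\wt\PP h$, where $\wt\PP=\PP_{\le4N}-\PP_{\le N/8}$.

Let $\mathcal B$ be the bilinear multiplier with symbol
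$(|\xi_1|^2+|\xi_2|^2)^{-1}$, smoothly localized to $|\xi_1|,|\xi_2|\sim N$.
It is $N^{-2}$ times an integral of products of translates, against a kernel
that is bounded in $L^1$ and decays rapidly at scale $N^{-1}$. We have
\begin{align*}
\dt\mathcal B\big(\cj\zeta,\cj{\wt h}\big)&=i\,\cj\zeta\,\cj{\wt h}
+i\mathcal B\big(\cj\zeta,\cj{\partial\wt\PP\N(u)}\big),\\
\dt(y^2)&=2iy\Dl y-2iy\,\PP_{\le N/16}\N(u).
\end{align*}
Integrate by parts in time in $N\iint y^2\cj\zeta\,\cj{\wt h}$. The boundary
terms are $O(N^{-1}E)$. The term containing $y\Dl y$ is bounded as in
\eqref{dir} with $q=N^{-2}y\Dl y$, which is admissible by \eqref{b1}. For
the two remaining terms we use $\|y\|_{L^\infty L^4}\les E^{1/4}$,
$\|\wt h\|_{L^\infty L^4}\les NE^{1/4}$ and \eqref{b3}. They are at most
\[
C\|\zeta\|_{L^2L^\infty}E^{\frac12}\|\PP_{\le4N}\N(u)\|_{L^2_{t,x}}
\les N^{-\frac1{20}-\dl+}E^{\frac{15}{16}}.
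\]
This proves Proposition~\ref{PROP:NF}. \qed

\section{Proof of Proposition \ref{PROP:E}}\label{SEC:5}

We keep the notation of Section~\ref{SEC:3} and consider positive times.
Negative times are treated in the same way. Since
$v(0)=\PP_{\le K}\phi^\omega$, we have $\E(v(0))\les K^{2-2s}$, which is
$o(E)$ as $K\to\infty$. By continuity, it suffices to show that
\eqref{boot} implies $\E(v(T))\le E/2$.

Define
\[
H(t)=\E(v)+\Re\int\cj z\,|v|^2v\,dx .
\]
Then $|H-\E(v)|\les E^{3/4}$. Put
\[
H'=-\Dl v+\N(v)+2|v|^2z+v^2\cj z,\qquad G_2=2|z|^2v+z^2\cj v+\N(z).
\]
Here $H'$ is the $L^2$-gradient of $H$ with respect to $v$, and
$i\dt v=H'+G_2$. Consequently,
\[
\frac{dH}{dt}=\Re\jb{i\Dl z,\N(v)}+\Re\jb{H',-iG_2}.
\]
The part of $H'$ without derivatives contributes
$O(\|z\|_{L^\infty_x}^2E)$. So do the terms of $\jb{\nb v,\nb G_2}$ in which
the second derivative also falls on $v$. Collecting the other terms, we find
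\[
\frac{dH}{dt}=\Im\int\Big(2|u|^2\nb z\cdot\nb\cj v
+(u^2-2v^2)\nb\cj z\cdot\nb\cj v\Big)dx+O\big(\|z\|_{L^\infty_x}^2E\big).
\]
By Proposition~\ref{PROP:NF} and \eqref{z},
\[
\E(v(T))\les K^{2-2s}+E^{\frac34}+\sum_{N>K}N^{-\dl+}E+K^{-\frac85}E .
\]
The right-hand side is $o(E)$ as $K\to\infty$, uniformly in $\nu$ and $T$.
\qed

\section{Proof of Theorem \ref{THM:1}}\label{SEC:6}

Fix $K$ as in Proposition~\ref{PROP:E}. Constants may now depend on $K$.
Write $z^\nu,v^\nu$ for $z,v$, and let $z^\infty=\sum_{N>K}z_N$. Define
\begin{align*}
\|z\|_{\mathcal Z(I)}&=\sum_NN^{\frac34}\|\PP_Nz\|_{L^2(I;L^\infty)},\\
\|z\|_*&=\|z\|_{\mathcal Z(\R)}+\sum_N\Big(\|\PP_Nz\|_{L^\infty L^2}
+\|\jb x^{\frac54}\PP_Nz\|_{L^\infty_{t,x}}\Big).
\end{align*}
By \eqref{z}, $\|z^\nu\|_*\les1$ and $\|z^\nu-z^\infty\|_*\to0$. Also, given
$\epsilon_0>0$, we can split $\R$ into finitely many intervals $I$ on which
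$\|z^\nu\|_{\mathcal Z(I)}\le\epsilon_0$ for all $\nu\le\infty$.

\begin{lemma}\label{LEM:pert}
Let $G(v,z)=\N(v+z)-\N(v)$. Suppose that $v,v'$ have $X^1(I)$-norm at most
$R\ge1$, and that $\|z\|_*,\|z'\|_*\le R$. Then
\begin{align*}
\|G(v,z)\|_{N^1(I)}&\les R^2\|z\|_{\mathcal Z(I)},\\
\|G(v,z)-G(v',z')\|_{N^1(I)}&\les
R^2\big(\|z\|_{\mathcal Z(I)}\|v-v'\|_{X^1(I)}+\|z-z'\|_*\big).
\end{align*}
\end{lemma}

\begin{proof}
We estimate trilinear expressions with at least one factor of type $z$,
paired with a function $h$ in the unit ball of $Y^0$. Complex conjugates
play no role. Let $U,U'$ be factors of either type, normalized in $X^1$ or
in $\|\cdot\|_*$. Both are bounded in $L^\infty(L^2\cap L^4)$.

The terms $zU\,\jb\nb v\,h$ are estimated in
$L^2L^\infty\times L^\infty L^4\times L^4L^{8/3}\times L^4L^{8/3}$. It
remains to bound the integral of $(\jb\nb z_N)UU'h$ by
$N^{3/4}\|z_N\|_{L^2(I;L^\infty)}$.

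\step{Case (1):} one factor, say $U$, has frequency $\ges N$. If $U$ is of
type $v$, use the same H\"older inequality together with the bound
$O(N^{-1})$ for $U$ in $L^4L^{8/3}$. If $U$ is of type $z$, use the bound
$O(N^{-3/4})$ for $U$ in $L^2L^\infty$, and put $U'$ and $h$ in
$L^\infty L^2$.

\step{Case (2):} both factors have frequency $\ll N$. Then $h$ has frequency
$\sim N$. If $U$ is of type $z$, use \eqref{ls2} for $Uh$, together with
\[
\|(\jb\nb z_N)U'\|_{L^2_{t,x}}\les N\|z_N\|_{L^2L^\infty}.
\]
If both factors are of type $v$, decompose them into dyadic frequencies
$M_2\le M_1$. Use \eqref{bil} for the lower one and the bound $O(M_1^{-1})$
in $L^\infty L^2$ for the higher one. In either case we obtain
$N^{\frac12+}\|z_N\|_{L^2L^\infty}$.
\end{proof}

Let $W=L^4_tW^{1,8/3}_x$, so that $X^1\subset W\subset L^4L^8$. By duality
and H\"older's inequality,
\begin{equation}\label{cub}
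\|\N(v)-\N(v')\|_{N^1(I)}\les
\big(\|v\|_{W(I)}+\|v'\|_{W(I)}\big)^2\|v-v'\|_{W(I)}.
\end{equation}
By \cite{RV} and Strichartz estimates, every solution of \eqref{NLS} with
data in a bounded set of $H^1$ is global and bounded in $X^1(\R)$, uniformly
over that set.

Proposition~\ref{PROP:E} bounds $v^\nu$ in $L^\infty H^1$, uniformly in
$\nu$. Take an interval $I$ with
$\|z^\nu\|_{\mathcal Z(I)}\le\epsilon_0$, and let $\wt v$ solve \eqref{NLS}
with $\wt v=v^\nu$ at one point of $I$. Split $I$ into $O(1)$ subintervals
on which $\|\wt v\|_W$ is less than a small absolute constant. On each of
them, \eqref{cub}, Lemma~\ref{LEM:pert} and a continuity argument bound
$\|v^\nu-\wt v\|_{X^1}$ by a constant times the sum of $\epsilon_0$ and the
$H^1$-norm of $v^\nu-\wt v$ at the initial time. If $\epsilon_0$ is small
enough, independently of $\nu$, this can be iterated across $I$. Summing
over the finitely many intervals $I$, we obtain
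\[
\sup_\nu\|v^\nu\|_{X^1(\R)}<\infty .
\]

Given $\nu$ and $\nu'$, we can now split $\R$ into $O(1)$ intervals on which
the $W$-norms of $v^\nu,v^{\nu'}$ and the $\mathcal Z$-norm of $z^\nu$ are
small. Since $v^\nu(0)=v^{\nu'}(0)$, Lemma~\ref{LEM:pert} and \eqref{cub}
give
\[
\|v^\nu-v^{\nu'}\|_{X^1(\R)}\les\|z^\nu-z^{\nu'}\|_* .
\]
Thus $v^\nu$ converges to some $v$ in $X^1(\R)$, and $u=z^\infty+v$ solves
\eqref{NLS} with data $\phi^\omega$. We have
\[
u-S(t)\phi^\omega=v-S(t)\PP_{\le K}\phi^\omega\in X^1(\R).
\]
The same difference estimate gives uniqueness. Finally, $S(-t)v(t)$ has
limits in $H^1$ as $t\to\pm\infty$, because functions in $U^2$ have limits
at $\pm\infty$ and the series defining $\|v\|_{X^1}$ converges. This proves
Theorem~\ref{THM:1}. \qed

\appendix

\section{On the optimal transport potential}\label{APP}

Let $\sigma$ be the probability measure proportional to
$e^{-|y|^2/2}\ind_{|y|<1}dy$ on $\R^4$. Let $\varrho>0$ be smooth and
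integrable, with $|\nb\varrho|+|\nb^2\varrho|\le C_1\varrho$. We use three
known results.

First, there is a convex function $\theta$, with unique gradient, such that
$\nb\theta$ pushes $\varrho/\int\varrho$ forward to $\sigma$ \cite{Mc}.

Second, the source density is smooth and positive on $\R^4$, and the target
density is smooth and bounded above and below on a convex set. Hence
$\nb\theta$ is a smooth diffeomorphism onto the unit ball
\cite[Theorem 1]{CEF}.

Third, we use Caffarelli's contraction theorem \cite{Caf,Kol}: the monotone
map from $e^{-V}dx$ to $e^{-W}dy$ is $\lambda$-Lipschitz if
$D^2V\le\lambda^2$ and $D^2W\ge1$. The measure $\sigma$ is a limit of such
targets. Thus $0<D^2\theta\le\lambda$ for some $\lambda=\lambda(C_1)$. The
value of $\lambda$ never enters our estimates.

\begin{lemma}\label{LEM:stat}
Let $A=D^2\theta$, and let $e_k(A)$ be the $k$-th elementary symmetric
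function of its eigenvalues. Then $\det A\ges\varrho/\int\varrho$, and
\begin{gather}
\int_{B(x_0,r)}e_k(A)\,dx\les r^{4-k}\qquad\text{for all }x_0,\ r,
\label{sig}\\
\int\varrho\,A:\nb^2\log\varrho\,dx\le0 .\label{boch}
\end{gather}
The implicit constants are absolute.
\end{lemma}

\begin{proof}
The first claim follows from the Monge--Amp\`ere equation
\[
\varrho=c\Big(\int\varrho\Big)e^{-|\nb\theta|^2/2}\det A .
\]
The map $\nb\theta(x)+(x-x_0)/r$ is injective and sends $B(x_0,r)$ into
$B(0,2)$. Hence $\int_{B(x_0,r)}\det(A+r^{-1}\mathrm{Id})\,dx\les1$.
Expanding the determinant gives \eqref{sig}.

Let $A^{jk}$ be the entries of $A^{-1}$, let subscripts denote derivatives,
and put $\mathcal Lg=A^{jk}g_{jk}-\theta_jg_j$. The cofactor matrix of $A$ is
divergence-free, so $\varrho\mathcal Lg=\partial_j(\varrho A^{jk}g_k)$.
Differentiating the logarithm of the Monge--Amp\`ere equation twice gives
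\[
(\log\varrho)_{il}=\mathcal L\theta_{il}
-\operatorname{tr}\big(A^{-1}A_iA^{-1}A_l\big)-(A^2)_{il}.
\]
The two subtracted matrices are nonnegative. Contracting with $A$, we get
\[
A:\nb^2\log\varrho\le\theta_{il}\mathcal L\theta_{il}
\le\tfrac12\mathcal L|A|^2 .
\]
Multiply by $\varrho\beta_R$, where $\beta_R=\beta(|x|/R)$ and we take
$\beta\ge0$, and move $\mathcal L$ onto $\beta_R$. We have $|A|\les\lambda$
and
\[
\varrho|\mathcal L\beta_R|\les
\Big(\int\varrho\Big)R^{-2}e_3(A)\ind_{B_{2R}}+R^{-1}\varrho .
\]
By \eqref{sig}, the integral of the right-hand side is $O(R^{-1})$. Letting
$R\to\infty$ proves \eqref{boch}.
\end{proof}

\begin{lemma}\label{LEM:dyn}
Let $\varrho>0$, $J$, $J'$, $\mathbf T$, $\mathbf G$ be continuous on
$[0,T]\times\R^4$, together with all their spatial derivatives. Suppose that
$\mathbf T$ is symmetric and that
\[
\dt\varrho+\dv(J+J')=0,\qquad\dt J+\dv\mathbf T=\mathbf G .
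\]
Suppose also that $|\nb\varrho|+|\nb^2\varrho|\le C_1\varrho$, and that
\[
\varrho,\quad\mathbf T,\quad\nb\mathbf T,\quad\mathbf G,\quad
\varrho^{-1}\big(|J|+|J'|+|\nb J|+|\nb J'|\big)^2
\]
belong to $L^\infty L^1$. Let $\theta_t$ be the potential of $\varrho(t)$.
Then $\mathcal M(t)=\int\nb\theta_t\cdot J\,dx$ is Lipschitz,
$|\mathcal M|\le\|J\|_{L^1_x}$, and for almost every $t$,
\[
\mathcal M'(t)\ge\int D^2\theta_t:
\Big(\mathbf T-\frac{\wt J\otimes\wt J+J'\otimes J'}\varrho\Big)dx
-\|\mathbf G\|_{L^1_x},\qquad\wt J=J+\tfrac12J' .
\]
\end{lemma}

\begin{proof}
The vector field $(J+J')/\varrho$ is locally Lipschitz and integrable with
respect to $\varrho$. Its flow $X_t$ is therefore defined on $[0,T]$ almost
everywhere, and it transports $\varrho(0)$ to $\varrho(t)$
\cite[Proposition 8.1.8]{AGS}. On the measure space
$(\R^4,\varrho(0)dx)$, consider
\[
a_t=\nb\theta_t(X_t),\qquad b_t=(J/\varrho)(t,X_t),\qquad
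b_t'=(J'/\varrho)(t,X_t).
\]
Unless otherwise indicated, integrals and norms refer to this space. The law
of $a_t$ does not depend on $t$, and $\mathcal M=\int a_t\cdot b_t$. We have
\[
\dot b_t=\Big[\varrho^{-1}\Big(\dt J
+\dv\frac{J\otimes(J+J')}\varrho\Big)\Big](t,X_t),
\]
which is bounded in $L^1$. Integration by parts gives
\begin{equation}\label{A1}
\int a_t\cdot\dot b_t=\int_{\R^4}D^2\theta_t:
\Big(\mathbf T-\frac{J\otimes(J+J')}\varrho\Big)dx
+\int_{\R^4}\nb\theta_t\cdot\mathbf G\,dx .
\end{equation}

Let $t'=t+h$ with $h>0$, and put $\dl a=a_{t'}-a_t$ and
$\dl X=X_{t'}-X_t$. For a vector-valued $Y\in L^2$, put
\[
\mathcal R(Y)=\theta_t(X_t+Y)-\theta_t(X_t)-Y\cdot a_t .
\]
Fenchel's inequality for the Legendre transforms gives
\begin{align*}
\theta_t^*(a_{t'})-\theta_t^*(a_t)&\ge(X_t+Y)\cdot\dl a-\mathcal R(Y),\\
\theta_{t'}^*(a_t)-\theta_{t'}^*(a_{t'})&\ge-X_{t'}\cdot\dl a .
\end{align*}
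The sum of the left-hand sides is $g(a_{t'})-g(a_t)$, where
$g=\theta_t^*-\theta_{t'}^*$ is finite on the open unit ball. The sum of the
right-hand sides is integrable. For every truncation of $g$, the left-hand
sum has integral zero, since $a_t$ and $a_{t'}$ have the same law. Fatou's
lemma therefore yields
\begin{equation}\label{A2}
\int(\dl X-Y)\cdot\dl a\ge-\int\mathcal R(Y).
\end{equation}

First take $Y=\dl a/\lambda$. As $\mathcal R(Y)\le\frac\lambda2|Y|^2$, we
obtain $\|\dl a\|_{L^2}\le2\lambda\|\dl X\|_{L^2}=O(h)$. Since
\[
\mathcal M(t')-\mathcal M(t)=\int a_{t'}\cdot(b_{t'}-b_t)+\int\dl a\cdot b_t,
\]
the function $\mathcal M$ is Lipschitz.

For almost every $t$, we have $\dl X=h(b_t+b_t')+o(h)$ in $L^2$ and
$b_{t'}-b_t=h\dot b_t+o(h)$ in $L^1$. For such $t$, take $Y=hb_t'$ in
\eqref{A2}. By dominated convergence,
\[
\liminf_{h\to0}\frac1h\int\dl a\cdot b_t\ge
-\frac12\int_{\R^4}D^2\theta_t:\frac{J'\otimes J'}\varrho\,dx .
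\]
Add this to \eqref{A1}. The symmetric part of
$J\otimes(J+J')+\frac12J'\otimes J'$ is
$\wt J\otimes\wt J+\frac14J'\otimes J'$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e,
\emph{Gradient flows in metric spaces and in the space of probability
measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{BOP1} \'A.~B\'enyi, T.~Oh, O.~Pocovnicu,
\emph{Wiener randomization on unbounded domains and an application to almost
sure well-posedness of NLS}, Excursions in harmonic analysis, Vol.~4,
Birkh\"auser, 2015, 3--25.

\bibitem{BOP2} \'A.~B\'enyi, T.~Oh, O.~Pocovnicu,
\emph{On the probabilistic Cauchy theory of the cubic nonlinear
Schr\"odinger equation on $\R^d$, $d\ge3$},
Trans. Amer. Math. Soc. Ser. B 2 (2015), 1--50.

\bibitem{BOP3} \'A.~B\'enyi, T.~Oh, O.~Pocovnicu,
\emph{Higher order expansions for the probabilistic local Cauchy theory of
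the cubic nonlinear Schr\"odinger equation on $\R^3$}, arXiv:1709.01910.

\bibitem{Bo} J.~Bourgain,
\emph{Refinements of Strichartz' inequality and applications to 2D-NLS with
critical nonlinearity}, Internat. Math. Res. Notices (1998), 253--283.

\bibitem{Caf} L.~Caffarelli,
\emph{Monotonicity properties of optimal transportation and the FKG and
related inequalities}, Comm. Math. Phys. 214 (2000), 547--563.

\bibitem{Camps} N.~Camps,
\emph{Scattering for the cubic Schr\"odinger equation in 3D with randomized
radial initial data}, arXiv:2110.10752.

\bibitem{CFU} J.-B.~Casteras, J.~F\"oldes, G.~Uraltsev,
\emph{Higher order expansion for the probabilistic local well-posedness
theory for a cubic nonlinear Schr\"odinger equation}, arXiv:2401.08872.

\bibitem{CO} J.~Colliander, T.~Oh,
\emph{Almost sure well-posedness of the cubic nonlinear Schr\"odinger
equation below $L^2(\mathbb T)$}, Duke Math. J. 161 (2012), 367--414.

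\bibitem{CS} P.~Constantin, J.-C.~Saut,
\emph{Local smoothing properties of dispersive equations},
J. Amer. Math. Soc. 1 (1988), 413--439.

\bibitem{CEF} D.~Cordero-Erausquin, A.~Figalli,
\emph{Regularity of monotone transport maps between unbounded domains},
Discrete Contin. Dyn. Syst. 39 (2019), arXiv:1902.07621.

\bibitem{DLM} B.~Dodson, J.~L\"uhrmann, D.~Mendelson,
\emph{Almost sure local well-posedness and scattering for the 4D cubic
nonlinear Schr\"odinger equation}, Adv. Math. 347 (2019), 619--676.

\bibitem{GLPS} F.~Golse, P.-L.~Lions, B.~Perthame, R.~Sentis,
\emph{Regularity of the moments of the solution of a transport equation},
J. Funct. Anal. 76 (1988), 110--125.

\bibitem{HHK} M.~Hadac, S.~Herr, H.~Koch,
\emph{Well-posedness and scattering for the KP-II equation in a critical
space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{KMV} R.~Killip, J.~Murphy, M.~Visan,
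\emph{Almost sure scattering for the energy-critical NLS with radial data
below $H^1(\R^4)$}, Comm. Partial Differential Equations 44 (2019), 51--71.

\bibitem{Kol} A.~Kolesnikov,
\emph{Mass transportation and contractions}, arXiv:1103.1479.

\bibitem{LS} J.-E.~Lin, W.~Strauss,
\emph{Decay and scattering of solutions of a nonlinear Schr\"odinger
equation}, J. Funct. Anal. 30 (1978), 245--263.

\bibitem{Mc} R.~McCann,
\emph{Existence and uniqueness of monotone measure-preserving maps},
Duke Math. J. 80 (1995), 309--323.

\bibitem{OP} T.~Oh, O.~Pocovnicu,
\emph{Probabilistic global well-posedness of the energy-critical defocusing
quintic nonlinear wave equation on $\R^3$},
J. Math. Pures Appl. 105 (2016), 342--366.

\bibitem{RV} E.~Ryckman, M.~Visan,
\emph{Global well-posedness and scattering for the defocusing
energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$},
Amer. J. Math. 129 (2007), 1--60.

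\bibitem{Serre} D.~Serre,
\emph{Divergence-free positive symmetric tensors and fluid dynamics},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem{SSW1} J.~Shen, A.~Soffer, Y.~Wu,
\emph{Almost sure well-posedness and scattering of the 3D cubic nonlinear
Schr\"odinger equation}, arXiv:2110.11648.

\bibitem{SSW2} J.~Shen, A.~Soffer, Y.~Wu,
\emph{Almost sure scattering for the nonradial energy-critical NLS with
arbitrary regularity in 3D and 4D cases}, arXiv:2111.11935.

\bibitem{Spitz} M.~Spitz,
\emph{Almost sure local wellposedness and scattering for the energy-critical
cubic nonlinear Schr\"odinger equation with supercritical data},
arXiv:2110.11051.

\end{thebibliography}

\end{document}
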